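# Logarithmic growth of array enhanced coherence resonance in a ring of nonidentical excitable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a ring of $N$ nonidentical FitzHugh–Nagumo neurons with nearest-neighbour coupling and independent noise. The neurons are held fixed near threshold, the coupling is fixed and weak, and the ratio of time scales is at most $N^{-2}$. We prove that noise of amplitude proportional to $(\ln N)^{-1/2}$ makes the ring fire in phase, with a coherence of *exact order* $\ln N$. The coherence that local coupling can produce is therefore unbounded.

---

How well a population of noisy elements can keep time is a basic question in the theory of synchronization [1]. Self-sustained oscillators gain precision by averaging. When $N$ of them are locked, the fluctuation of the period can fall like $N^{-1/2}$, down to a floor set by the network [2]. Excitable elements have no period of their own, so noise must first create the rhythm.

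A single excitable element fires most regularly at an intermediate noise level, an effect known as coherence resonance [3]. For a FitzHugh–Nagumo (FHN) neuron at a fixed distance from threshold, the best coherence stays finite even for infinitely separated time scales [4]. Hu and Zhou [5] found in simulations that a ring of nonidentical FHN neurons synchronizes and is much more coherent than one neuron. They named this array enhanced coherence resonance, and the gain appeared to level off for large $N$. Other work on local arrays is largely numerical [6], and analytical treatments use mean-field or moment approximations [7]. Noise-induced periodicity has been proved for an infinite, globally coupled FHN population [8]. For the ring, we know of no answer to two questions. Is the gain bounded? If not, how does it grow with $N$?

We address these questions in the model of Ref. [5],

$$\epsilon\dot x_i=x_i-\tfrac13x_i^3-y_i+g(\Delta x)_i,\tag{1}$$

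$$dy_i=(x_i+a_i)\,dt+D\,dW_i.\tag{2}$$

Here $(\Delta x)_i=x_{i+1}+x_{i-1}-2x_i$, indices are taken modulo $N$, and the $W_i$ are independent Wiener processes. All $a_i$ exceed 1, so the rest state $x_i=-a_i$ is stable without noise.

A neuron fires when $x_i$ first reaches 1 after having been negative. Its phase $\phi_i$ equals $2\pi k$ at its $k$th firing and is linear in between. We record $n$ successive interspike intervals $T$ of every neuron and pool them. As in Ref. [5], synchronization and coherence are measured by

$$S=\Big\langle\sin^2\frac{\phi_i-\phi_{i+1}}2\Big\rangle_{i,t},\qquad R=\frac{\langle T\rangle}{\sqrt{{\rm Var}(T)}}.\tag{3}$$

**Theorem.** For every sufficiently small $\sigma>0$ there are positive constants $c_\sigma,C_\sigma,\gamma,N_0$ with the following property. Let $N\ge N_0$, $(\ln N)^6\le n\le N^\gamma$, and

$$1<a_i\le1+\sigma^{3/2},\qquad \sigma^{19/20}\le g\le\sigma^{9/10},\qquad 0<\epsilon\le N^{-2},\qquad D=\frac{\sigma}{\sqrt{\ln N}}.\tag{4}$$

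The $a_i$ are otherwise arbitrary. Start the ring at rest. Then, with probability at least $1-N^{-\gamma}$:

(1) The recorded firings come in volleys, each containing every neuron exactly once, and $S\le C_\sigma\epsilon^2$.

(2) The mean interval is $\langle T\rangle=3-[1+o(1)]\,(24D^2\ln N)^{1/3}$, where $o(1)\to0$ as $\sigma\to0$.

(3) The coherence satisfies $c_\sigma\ln N\le R\le C_\sigma\ln N$.

The mechanism is that the first neuron driven over the fold of its nullcline switches the whole ring, and the earliest of many passage times is sharply defined. However, the neurons interact, the slow dynamics is singular at the fold, and nothing is reset between cycles. Steps A–E below treat one passage at $\epsilon=0$, step F controls the memory between passages, and step G restores $\epsilon>0$.

Put $L=\ln N$ and $\kappa=\sigma^{2/3}$. Positive constants $c,C$ are absolute, $c_\sigma,C_\sigma$ depend only on $\sigma$, and $\asymp$ means equality up to absolute factors. The symbol $o(\cdot)$ refers to $\sigma\to0$, and $N$ is always large given $\sigma$. "W.h.p." means with probability at least $1-N^{-c_\sigma}$. We write $\|\cdot\|$ for the maximum norm and its operator norm, and $\|\cdot\|_2$ for the Euclidean norm. Vector inequalities are componentwise.

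A cycle has an *active stage*, where we set $(w,v)=(x,\frac23-y)$, and a *quiescent stage*, where $(w,v)=(-x,\frac23+y)$. A change of stage maps $(w,v)$ to $(-w,\frac43-v)$. Up to the sign of the noise, both stages obey

$$\epsilon\dot w=v-Q(w),\qquad dv=-(w\pm a)\,dt+D\,dW,\tag{5}$$

with the upper sign for the active stage, and

$$Q_i(w)=P(w_i)-g(\Delta w)_i,\qquad P(w)=\tfrac13(w-1)^2(w+2).$$

Let $\omega(v)\ge1$ solve $P(\omega)=v$, with $\omega=1$ for $v\le0$. This function is nondecreasing and Hölder continuous with exponent $1/2$.

Each stage has a time scale $\theta$, a speed $\rho$, and a *box* of initial states $\|v^0-\frac43\|\le r_0$:

| stage | $\theta$ | $\rho$ | $r_0$ |
|---|---|---|---|
| active | $\sigma$ | $1$ | $\sigma^{5/4}$ |
| quiescent | $\kappa$ | $\kappa$ | $\sigma^{9/10}$ |

In both cases $r_0=o(\theta)$, $g^2=o(\rho\theta)$ and $\rho\theta\le\sigma=o(g)$.

**(A)** We begin with the slow manifold, using the classical method of extremal solutions for convex nonlinearities [9]. Define the *margin*

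$$m(v)=\max_{w\ge0}\min_i\,[v_i-Q_i(w)].$$

Each $Q_i$ is convex on $w\ge0$, so $m$ is concave. It is also nondecreasing and satisfies $m(v+\mu)=m(v)+\mu$ for scalar $\mu$. Hence it is 1-Lipschitz for $\|\cdot\|$. Taking $w=1$ gives $m(v)\ge\min_iv_i$.

For $m(v)\ge0$, the compact set $\{w\ge0:Q(w)\le v\}$ is closed under componentwise maxima. Its largest element $\bar w(v)$ solves $Q(\bar w)=v$, since otherwise a component could be raised. The map $\bar w$ is concave and nondecreasing, and equals $\omega$ on constant vectors.

Let $H(w)={\rm diag}(w_i^2-1)-g\Delta$ be the Jacobian of $Q$. Put $w^*=\bar w(v-m)$ and $d=\bar w(v)-w^*\ge0$. Convexity gives $H(\bar w)d\ge m$. For $m>0$, the matrix $H=H(\bar w)$ is therefore a symmetric nonsingular M-matrix. It is positive definite, $H^{-1}$ has nonnegative entries, and $\|H^{-1}\|\le\|d\|/m$. In particular $\bar w$ is smooth, with derivative $H^{-1}$.

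As $\mu\uparrow m$, $\bar w(v-\mu)$ decreases to $w^*$. Thus $H(w^*)$ is positive semidefinite, and its diagonal gives $\bar w\ge w^*\ge1-2g$. It is singular, since otherwise $m$ could be increased. Let $\psi>0$ be its Perron null vector, with $\sum\psi_i=1$. Convexity gives $\psi\cdot Q(w)\ge\psi\cdot v-m(v)$ for all $w\ge0$, so

$$m(v')\le m(v)+\psi\cdot(v'-v).\tag{6}$$

If $H_{jj}(w^*)<4g$, then $w_j^*\le1+g$ and $v_j-m=Q_j(w^*)\le10g^2$. The equation $H(w^*)\psi=0$ thus shows that

$$v_j-m(v)>10g^2\quad\Longrightarrow\quad\psi_j\le\tfrac12\max(\psi_{j-1},\psi_{j+1}).\tag{7}$$

To bound $d$, start from $H(w^*)d+w^*d^2+d^3/3=m$, with componentwise products. Multiply by $\chi^2d$ and sum, where $\chi_j=e^{-\vartheta\,{\rm dist}(i,j)}$ and $\vartheta^2=\min(1,\sqrt m/g)$. We have

$$\chi^2d\cdot H(w^*)d=\chi d\cdot H(w^*)\chi d-g\sum_j(\chi_j-\chi_{j+1})^2d_jd_{j+1}\ge-C\sqrt m\sum\chi^2d^2.$$

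Young's inequality gives $d_i^3\le\sum\chi^2d^3\le Cm^{3/2}/\vartheta$. Hence

$$\|H^{-1}\|\le\Gamma(m):=Cm^{-1/2}(1+g^2/m)^{1/12}.\tag{8}$$

The off-diagonal part of $H$ is nonpositive and has norm $2g$. The resolvent identity then gives $0<1/H_{ii}\le\Gamma$ and

$$\|H^{-1}-{\rm diag}(1/H_{ii})\|\le\min(\Gamma,2g\Gamma^2).\tag{9}$$

The *reduced stage* is the process

$$dv=-[\bar w(v)\pm a]\,dt+D\,dW,\tag{10}$$

started at $v^0$ in the box and stopped at the time $\tau$ when $m(v)=0$. The set $\{m>0\}$ is convex and $H^{-1}$ is positive definite. Therefore *the drift never increases the Euclidean distance between two solutions*.

**(B)** Next we locate $\tau$ coarsely. Put $b=\omega\pm1$, and let $\dot u=-b(u)$ with $u(0)=\frac43$. This solution reaches zero at $t_+=\frac12$ or $t_-=\frac52$. With $r=t_\pm-t$, one has $u\asymp r$ in the active stage. In the quiescent stage $u\asymp r^2$ and $b(u)\asymp1/b'(u)\asymp r$.

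The action of a path $k$ with $k(0)=0$ is $\frac12\int_0^3\dot k^2dt$. Call site $i$ *regular* if $|DW_i|\le\sigma^2$ on $[0,3]$. Let $\mathcal A$ be the event that, uniformly on $[0,3]$:

- every $DW_i$ is within $\sigma^2$ of a path of action at most $\sigma^2$;
- some $DW_i$ is within $\sigma^2$ of one particular such path $k^*$, chosen below;
- no arc of $L^3$ sites contains more than $C_\sigma$ irregular sites;
- $D\|W(t)-W(t')\|\le(|t-t'|+N^{-2})^{1/2}$.

Schilder's theorem [10] bounds the probability that $DW_i$ lies in a set of minimal action $I$ by $N^{-I/\sigma^2}$, up to subpolynomial factors. The bound is from above for closed sets and from below for open sets. The paths violating the first condition have $I>\sigma^2$, and the ball around $k^*$ has $I<\sigma^2$. A site is irregular with probability at most $N^{-c_\sigma}$. Independence, and the reflection principle for the last condition, show that $\mathcal A$ holds w.h.p.

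*There are deterministic $\tau_*$, $\eta=o(1)$ and $\mu_1=c\rho\theta$ such that, on $\mathcal A$ and for all $t\le\tau$,*

$$|\tau-\tau_*|\le\eta\theta,\qquad m(v(t))\ge c\rho\,(\tau_*-\eta\theta-t),\tag{11}$$

$$\|v-u\|\le C\sigma\ \text{ (active)},\qquad\|v-u\|\le C\kappa(r+\kappa)\ \text{ (quiescent)},\tag{12}$$

*and $v_i\ge2\mu_1$ at regular sites. Moreover,*

$$t_+-\tau_*\asymp\sigma\ \text{ (active)},\qquad t_--\tau_*=[1+o(1)](24\sigma^2)^{1/3}\ \text{ (quiescent)}.\tag{13}$$

To prove this, write the drift of $v_i$ as $-b(v_i+g(\Delta\bar w)_i)$ plus a remainder. The remainder is at most $\sigma^{3/2}$, with an extra $4g$ when $\bar w_i<1$. Let $k$ approximate $DW_i$, and let

$$\dot V=-b(V)+\dot k,\qquad V(0)=v_i^0.$$

Since $b$ is nondecreasing, $|v_i-V|$ is at most $\sup g|\Delta\bar w|+2\sigma^2$ plus the time integral of the remainder.

Work up to time $\min(\tau,t_\pm)$. The drift is at most $o(1)$, so $\bar w\le3$. The comparison first gives $\|v-u\|\le C\sigma^{9/10}$. Consequently $\|\bar w-\omega(u)\|\le C\sigma^{9/20}$, and $\bar w_i<1$ is possible only for a time $C\sigma^{9/20}$. Using the comparison again gives errors $O(\sigma^{27/20})$, so

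$$|v_i-V|\le\delta,\qquad v_i\ge-g|(\Delta\bar w)_i|\ge-\delta,\qquad \delta:=\sigma^{1.34}=o(\rho\theta).\tag{14}$$

For $E>0$ let $p=\sqrt{b^2+E}-b$. Define $E$ and $\tau_*$ by

$$\frac12\int_0^{4/3}\frac{p^2\,dv}{\sqrt{b^2+E}}=\sigma^2,\qquad \tau_*=\int_0^{4/3}\frac{dv}{\sqrt{b^2+E}}.$$

These integrals are the action and the duration of the path $\dot V=-\sqrt{b^2+E}$. In the active stage the action is asymptotically proportional to $E^2$, and $t_+-\tau_*$ to $E$. In the quiescent stage $b\sim\sqrt v$ near zero, and rescaling $v$ by $E$ gives $\sigma^2\sim E^{3/2}/3$ and $t_--\tau_*\sim2\sqrt E$. This proves (13).

Every path satisfies

$$\tfrac12\dot k^2\ge-p\dot k-\tfrac12p^2=-p(V)\dot V-E/2,$$

with equality on the path just described. Integrating, and using that $p$ is nonincreasing, we find for action at most $\sigma^2$ that

$$p(0)V(t)\ge\int_0^{V(t)}p\,dv\ge\frac E2(\tau_*-t-Cr_0).$$

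Since $E/p(0)\asymp\rho$, Eq. (14) gives the margin bound in (11), and with it the lower bound on $\tau$.

For the upper bound, follow $\dot V=-\sqrt{b^2+E'}$ from $\frac43+r_0$ down to $-3\delta$. The parts outside $[0,\frac43]$ cost time $o(\theta)$ and action $o(\sigma^2)$. If $E'/E\uparrow1$ slowly enough as $\sigma\to0$, the total action is at most $\sigma^2$ and the duration is $\tau_*+o(\theta)$. Let $k^*$ be this control. The site that follows $k^*$ would violate (14) if the stage lasted longer.

The active case of (12) follows from the comparison above. In the quiescent stage, $z=V-u$ obeys $\dot z=-Az+\dot k$ with $A\ge0$. While $|z|\le C_1\kappa r$ and $r\ge C_2\kappa$, we have $A=b'(u)+O(C_1\kappa/r^2)$. The correction has integral at most 1 if $C_2\gg C_1$. Also $\exp(-\int_{t'}^tb'(u))=b(u(t))/b(u(t'))$. The Cauchy–Schwarz inequality then gives

$$|z|\le Cr\,(r_0+\sigma r^{-1/2})\le C\kappa r,$$

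with $C$ independent of $C_1$. This closes the estimate for $C_1>C$. For $r\le C_2\kappa$, $|z|$ grows by at most $C\sigma\sqrt\kappa=C\kappa^2$.

Finally, at a regular site take $k=0$. Then $V$ is $u$ shifted in time by $o(\theta)$, so $v_i\ge c\rho\theta$ by (11) and (13). This proves (B). We choose $\mu_1$ small enough that $m(v(t))\le\mu_1$ forces $t\ge\tau_*-\theta$.

One consequence will be used twice. Call a site *low* if $v_j<2\mu_1$. Suppose that $0\le m(v)\le\mu_1$ and that no arc of $L^3$ sites has more than $C_\sigma$ low sites, as is true on $\mathcal A$. By (7), $\psi_j\le2^{-l}\max\psi$ at distance $l$ from the low sites. On each side of the maximum of $\psi$, within distance $L^3/2$, there is a site with $l\ge L^2$. Cut $\psi$ off at these two sites and normalize it to a probability vector $\tilde\psi$. The retained mass is at most $C_\sigma\max\psi$, and $H(w^*)\tilde\psi=O(2^{-L^2})$. By convexity,

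$$\|\tilde\psi\|_2\ge c_\sigma,\qquad\tilde\psi\cdot Q(w)\ge\tilde\psi\cdot v-m(v)-N^{-9}\quad(0\le w\le3).\tag{15}$$

**(C)** We now compare two reduced stages $v,\tilde v$ whose clocks differ by $s$, with $|s|\le\theta$. Couple their noises by

$$\tilde W((1+4s)t)=\sqrt{1+4s}\;W(t),\qquad t\le\tfrac14,$$

and by equal increments afterwards. Then $\tilde W$ is again a Wiener process. Put $\beta=\sqrt\eta$, $z^0=\tilde v^0-v^0$ and $z(t)=\tilde v(t+s)-v(t)$.

*Suppose both noises lie in $\mathcal A$, $\tau_*-\theta\le t<\tau$ and $t+s<\tilde\tau$. Suppose also that $m(v(t'))\ge\beta\rho(t-t')$ for all $t'\le t$. Then*

$$\|z(t)\|\le C\rho(\|z^0\|+|s|),\qquad z(t)\le C\rho\|z^0\|-c\rho s\quad\text{if }s\ge0.\tag{16}$$

Only one of the two solutions needs a margin hypothesis.

On $[0,\frac14]$ compare $\tilde v((1+4s)t')$ with $v(t')$. There $H^{-1}$ is bounded and diagonal up to $O(g)$. The extra drift is $-4s(\bar w\pm a)$ with $\bar w\pm a\asymp1$, and the extra noise is $O(\sigma|s|)$. So (16) holds at time $\frac14$ with $\rho$ replaced by 1.

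Afterwards $\dot z=-Gz$, where $G$ is the average of $H^{-1}$ over the segment $v+\lambda z$, $0\le\lambda\le1$. Split $G={\rm diag}(A_i)+B$ as in (9). Put $t_1=t_\pm-C_3\theta$ with $C_3$ a large absolute constant.

Before $t_1$ we use (12). In the active stage $m\ge cr$, so $\int\max_iA_i\le C$ and $\int\|B\|\le Cg\ln(1/\sigma)$. In the quiescent stage $m\ge cr^2$, so $\int\|B\|\le Cg/\kappa$. Monotonicity of $\bar w$ gives $A_i=b'(u)+O(\kappa/r^2)$ there. The common term $b'(u)$ contracts by a factor $\asymp\kappa$, and the correction has bounded integral.

On $[t_1,t]$ put $\xi=(t-t')/\theta\le C_3$. The hypothesis and (11) give $m(v(t'))\ge\rho\theta f(\xi)$, where $f=\beta\xi$ for $\xi\le4\eta$ and $f=c\xi$ otherwise. Concavity gives $m(v+\lambda z)\ge(1-\lambda)m(v)$. Now use (8) and $\min(\Gamma,2g\Gamma^2)\le(2g)^{1/7}\Gamma^{8/7}$:

$$\int\max_iA_i\,dt'\le C\int f^{-7/12}d\xi\le C,\qquad\int\|B\|\,dt'\le C\Big(\frac{g^2}{\rho\theta}\Big)^{1/14}\int f^{-2/3}d\xi=o(1).$$

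Variation of constants yields $z_i(t)=Z_iz_i(\frac14)+o(\rho)\|z(\frac14)\|$ with $Z_i\asymp\rho$. This proves (16).

**(D)** The factor $\ln N$ comes from the concentration of the margin. For $t\le3$, let $F(t)$ be the minimum of $m(v)$ up to time $\min(t,\tau)$, clipped to the interval $[L^{-3/2},\mu_1]$. Let $M(t)=\mathbb EF(t)$. *Then*

$$\mathbb P\big(|F(t)-M(t)|\ge\xi/L\big)\le Ce^{-c_\sigma\xi},\tag{17}$$

*and $M(t)$ is $N^{-c_\sigma}$-Lipschitz in $v^0$ for $\|\cdot\|_2$.*

The proof uses the hypercontractive method of Talagrand, Chatterjee and Tanguy [11]. The standard Gaussian facts used here and in (F) are in Ref. [12].

By Euclidean nonexpansion, $F$ is 1-Lipschitz in $v^0$. It is also $\sqrt3D$-Lipschitz under shifts $k$ of $W$, measured in the Cameron–Martin norm $(\int\|\dot k\|_2^2dt)^{1/2}$. Stopping does no harm, because two solutions can be compared when the one with smaller $F$ first attains that value. So the gradients $\nabla_jF$ with respect to $W_j$ exist almost surely, and $\sum_j|\nabla_jF|^2\le3D^2$.

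The gradients vanish where $F$ is clipped. Otherwise let the minimum occur at time $t^*$, and let $U$ be the propagator of $\dot z=-H^{-1}z$. By (6), wherever the derivatives exist,

$$\nabla_jF(t')=D\sum_i\psi_iU_{ij}(t^*,t')\,1_{t'\le t^*},\qquad\frac{\partial F}{\partial v_j^0}=\sum_i\psi_iU_{ij}(t^*,0).$$

Before $t^*$, Eq. (8) gives $\|H^{-1}\|\le CL^{7/8}$. As in the Combes–Thomas argument [13], conjugate $H$ by the weight $e^{{\rm dist}(\cdot,j)/L}$. This changes $H$ by $O(1/L)$, so it at most doubles that bound. Gronwall's lemma gives

$$|U_{ij}|\le\exp[CL^{7/8}-{\rm dist}(i,j)/L],$$

and nonexpansion gives $|U_{ij}|\le1$.

Let $\mathcal E_j$ be the event that $\mathcal A$ fails or that an irregular site lies within $2L^3$ of $j$. Its probability is at most $q=N^{-c_\sigma}$. Outside $\mathcal E_j$, Eq. (7) gives $\psi_i\le C2^{-L^3}$ within distance $L^3$ of $j$. Both derivatives above are then at most $N^{-10}$. By the Cauchy–Schwarz inequality,

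$$\sum_j(\partial M/\partial v_j^0)^2\le2q+2N^{-19},$$

which is the Lipschitz bound.

The Ornstein–Uhlenbeck semigroup $\mathcal P_s$ satisfies

$${\rm Var}\,Y=2\int_0^\infty e^{-2s}\sum_j\mathbb E|\mathcal P_s\nabla_jY|^2\,ds.$$

By Nelson's theorem it is a contraction from $\mathbb L^{1+e^{-2s}}$ to $\mathbb L^2$. With Hölder's inequality, this gives $\mathbb E|\mathcal P_s(1_{\mathcal E_j}X)|^2\le q^{\tanh s}\,\mathbb E|X|^2$. Taking $Y=e^{\lambda F/2}$, we obtain for all real $\lambda$

$${\rm Var}\,e^{\lambda F/2}\le C\lambda^2\Big[\frac{D^2}{\ln(1/q)}+N^{-19}\Big]\mathbb Ee^{\lambda F}\le\frac{C_\sigma\lambda^2}{L^2}\,\mathbb Ee^{\lambda F}.$$

A bound ${\rm Var}\,e^{\lambda F/2}\le\lambda^2h^2\mathbb Ee^{\lambda F}$ implies $\mathbb P(|F-\mathbb EF|\ge\xi h)\le Ce^{-c\xi}$ [14]. This proves (17).

**(E)** To pass from margins to times, we must exclude that the ring lingers near the fold. Let $\Theta=\Theta(v^0)$ be the smallest median of $\tau$, so that $|\Theta-\tau_*|\le\eta\theta$. *For some $\gamma_0>0$ depending on $\sigma$,*

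$$\mathbb P(|\tau-\Theta|\ge\xi/L)\le C_\sigma e^{-c_\sigma\xi}\qquad(0\le\xi\le\sqrt L),\tag{18}$$

$$|\Theta(\tilde v^0)-\Theta(v^0)|\le C_\sigma/L+\min\big(C\|z^0\|,\,N^{-\gamma_0}\|z^0\|_2\big),\tag{19}$$

$$\mathbb P(\tau\le\Theta-1/L)\ge c_\sigma,\qquad\mathbb P(\tau\ge\Theta)\ge\tfrac12.\tag{20}$$

Fix a large $K=K(\sigma)$. We first show that

$$4\beta\rho(\Theta-t)\le M(t)\le C\rho(\Theta-t)\qquad\text{for }K/L\le\Theta-t\le8\eta\theta.\tag{21}$$

By (11), the lower bound holds strictly when $4\eta\theta\le\Theta-t\le8\eta\theta$. Suppose it holds up to a time $t\le\Theta-K/L$. Let $\mathcal G(t)$ be the event that $m(v(t'))\ge\beta\rho(\Theta-t')$ for all $t'\le t$. This event supplies the margin hypothesis of (C).

Consider the times $t_j=\Theta-2^j(\Theta-t)$, $j\ge0$, that lie in the range of (21). On $\mathcal A$, the inequalities $F(t_j)\ge2\beta\rho(\Theta-t_j)$ imply $\mathcal G(t)$, since earlier times are covered by (11). Summing (17) over $j$ gives

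$$\mathbb P(\mathcal G(t))\ge1-Ce^{-c_\sigma L(\Theta-t)}-N^{-c_\sigma}\ge0.99.\tag{22}$$

On $\mathcal G(t)$, with both noises in $\mathcal A$, we have

$$F(t)<\mu_1,\quad C\big[F(t)/\rho+\|z^0\|\big]\le s\le\theta\quad\Longrightarrow\quad\tilde\tau\le t+s.\tag{23}$$

Indeed, at some $t'\le t$ the margin of $v$ is at most $F(t)$. If $\tilde v$ survived beyond $t'+s$, the second inequality in (16) would make its margin negative.

Now suppose that the lower bound in (21) first becomes an equality at $t$. By (17), $F(t)\le5\beta\rho(\Theta-t)$ with probability at least $0.99$. Since $\beta=o(1)$, Eq. (23) applies with $z^0=0$ and $s=(\Theta-t)/2$. Then $\tilde\tau\le t+s<\Theta$ with probability above $\frac12$. But $\tilde\tau$ has the law of $\tau$, a contradiction. So the lower bound and (22) hold throughout the range.

For the upper bound take $z^0=0$ and $s=\Theta-t$. With probability at least $0.4$, we have $\tilde\tau\le\Theta$, $\mathcal G(t)$, and both noises in $\mathcal A$. Apply the first inequality in (16) just before $\tilde v$ stops. It gives $F(t)\le C\rho s$. By (17), $M(t)\le C\rho s+C_\sigma/L$. This proves (21) if $K$ is large.

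The lower tail in (18) follows from (22). For the upper tail, take $t=\Theta-\xi/L$ with $\xi\ge K$. By (17) and (21), $F(t)\le C\rho\xi/L$ except with probability $Ce^{-c_\sigma\xi}$. Then (23) gives $\tilde\tau\le\Theta+C\xi/L$.

The same argument with $\xi=K$ and $z^0\ne0$ gives the maximum-norm bound in (19). For the Euclidean bound, let $\tilde\Theta\le\Theta$ be the two medians and take $t=\tilde\Theta-K/L$. Then (21) and (D) give

$$4\beta\rho(\Theta-\tilde\Theta)\le M(t)\le C\rho K/L+N^{-c_\sigma}\|z^0\|_2.$$

For (20), the margin falls to $C\rho K/L$ by time $\Theta-K/L$ with probability at least $0.9$. At that stopping time form $\tilde\psi$ as in (15). Over the next time $1/L$, the noise in $\tilde\psi\cdot v$ is Gaussian with standard deviation at least $c_\sigma/L$, and the drift contributes at most $5/L$. With probability at least $c_\sigma$, the noise is negative enough to lower $\tilde\psi\cdot v$ by more than $(C\rho K+1)/L$. Since $v=Q(\bar w)$ while the stage lasts, Eq. (15) shows that it has then ended. This proves (20).

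**(F)** The median $\Theta$ still depends on the state left by earlier stages. To control this memory, say that a function on $\mathbb R^N$ has *class* $(\alpha,\alpha')$ if it is $\alpha$-Lipschitz for $\|\cdot\|$ and $\alpha'$-Lipschitz for $\|\cdot\|_2$.

Suppose a function $\Phi$ on the box obeys both bounds up to an additive error $h$. Then

$$\inf\{\Phi(v')+\alpha\|z\|+\alpha'\|z'\|_2:\ v=v'+z+z',\ v'\text{ in the box}\}\tag{24}$$

has class $(\alpha,\alpha')$ and is within $2h$ of $\Phi$ on the box. To see the latter, pass from $v'$ to $v$ through the coordinatewise projection of $v'+z$ onto the box.

*For every $\Psi$ of class $(\alpha,\alpha')$ there is a $\Psi'$ of class $(C\rho\alpha,\ \alpha'+C\alpha N^{-\gamma_0})$ such that, for each $v^0$ in the box, w.h.p.*

$$|\Psi(v(\tau))-\Psi'(v^0)|\le C\alpha|\tau-\Theta|+C_\sigma\alpha/L+C\alpha'L.\tag{25}$$

Put $t_0=\Theta-K/L$. Let $\hat v=v$ up to $t_0$, and $d\hat v=D\,dW$ afterwards. Take $|t-t_0|\le3\eta\theta$. The event $\tau>\min(t,t_0)$ has probability at least $0.99$. On it, $\Psi(\hat v(t))$ is $\alpha'$-Lipschitz in the Cameron–Martin norm. Let $\Lambda(v^0,t)$ be its median on this event.

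By Gaussian isoperimetry, the Cameron–Martin $L$-neighbourhood of a set of probability at least $0.4$ misses probability at most $Ce^{-cL^2}$. Hence, on the survival event and outside a set of that probability,

$$|\Psi(\hat v(t))-\Lambda(v^0,t)|\le\alpha'L.\tag{26}$$

Two such medians can thus be compared through any coupling that works with probability $0.9$. By (16) and (22),

$$|\Lambda(v^0,t)-\Lambda(v^0,t_0)|\le C\alpha|t-t_0|+2\alpha'L.\tag{27}$$

Here we take $s=t-t_0$. For $s<0$, compare $\tilde v(t)$ with $v(t_0)$. For $s>0$, compare $\tilde v(t_0)$ with $v(t_0-s)$. During the remaining time $s$, the two noises agree and the drifts differ by at most 5.

Now set $\Phi(v^0)=\Lambda(v^0,t_0(v^0))$. Equation (16) with $s=\tilde t_0-t_0$, together with (19), gives

$$|\Phi(\tilde v^0)-\Phi(v^0)|\le C\rho\alpha\|z^0\|+h,\qquad h=C_\sigma\alpha/L+C\alpha'L.$$

Alternatively, use equal noises up to $\min(t_0,\tilde t_0)$ and nonexpansion, followed by (27) and (19). This bounds the same difference by $(\alpha'+C\alpha N^{-\gamma_0})\|z^0\|_2+h$. Define $\Psi'$ from $\Phi$ by (24).

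W.h.p. Eq. (26) holds on a whole time grid of mesh $1/N$, and $\hat v$ moves by at most $CN^{-1/2}$ between grid points. Apply it at the last grid point before $\tau$. Together with (27) and $\|v(\tau)-\hat v(\tau)\|\le5|\tau-t_0|$, this proves (25).

**(G)** We return to the full system (5), and call its slow variable $v^\epsilon$. Start with $v^0$ in the box and $\frac32\le w\le3$. End the stage when $w\le-\frac32$ at every site.

*W.h.p. the duration and the final $v^\epsilon$ are within $CN^{-1/20}$ of $\tau$ and $v(\tau)$, and the final state is an admissible start for the next stage. Every $w_i$ changes sign exactly once, during the last $CN\epsilon/g$ of the stage. Neighbours reach $w=-1$ within $C\epsilon/g$ of each other.*

The fast equation is cooperative, so it obeys a comparison principle. In particular $\|w\|\le3$ while $\|v^\epsilon\|\le5$, and the slow drift is then at most 5.

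Put $\mu=N^{-1/10}$ and $\nu=1/(\mu N)$. Let $\bar v$ be the average of $v^\epsilon$ over the preceding time $N^{-2}$, with $v^\epsilon=v^0$ at negative times. On $\mathcal A$ we have $\|\bar v-v^\epsilon\|\le C/N$ and $\|\dot{\bar v}\|\le CN$. While $m(v^\epsilon)\ge\mu/2$, the functions

$$\bar w(\bar v-\nu-1.1\,e^{-ct/\epsilon}),\qquad\bar w(\bar v+\nu+6\,e^{-ct/\epsilon})$$

are a subsolution and a supersolution. Indeed, $\nu$ dominates $C/N+C\epsilon N\Gamma(\mu/4)$. The exponential terms are admissible for small $c$, because $\Gamma\le C$ for $t\le1/100$ and they are negligible later. The two functions enclose the initial data, since $P(\frac32)=\frac7{24}$ and $P(3)=\frac{20}3$.

It follows that $\int\|w-\bar w(v^\epsilon)\|\,dt\le C/(\mu^2N)$. Nonexpansion gives

$$\|v^\epsilon-v\|_2\le C\mu^{-2}N^{-1/2}\ll\mu.$$

So this tracking continues, with $w>\frac12$, until the time $\tau_\mu$ when $m(v)=\mu$.

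At $\tau_\mu$ form $\tilde\psi$. The Brownian motion $D\tilde\psi\cdot[W(t)-W(\tau_\mu)]$ reaches $-20\mu$ within time $\mu$, except with probability $C_\sigma\sqrt{\mu L}$. On $\mathcal A$ it stays below $-19\mu$ for a further time $1/N$. By (15) the reduced stage has then ended, so $\tau\le\tau_\mu+\mu$. In the full system, Eq. (15) gives $\epsilon\tilde\psi\cdot\dot w\le-\mu$ during that further time, as long as $w\ge0$. Hence some $w_i$ reaches zero.

On $[\tau_\mu,\tau_\mu+2\mu]$, Eqs. (11)–(13) give $\|v^\epsilon\|\le C\rho\theta=o(g)$, and comparison gives $w\le1.1$. Equation (5) then has two consequences.

- If $-\frac32\le w_i\le\frac12$, then $P(w_i)\ge\frac5{24}$ and $\epsilon\dot w_i\le-\frac1{10}$.
- If $w_i\ge\frac12$ and a neighbour is at or below $-\frac32$, then $\epsilon\dot w_i\le o(g)+g(1.1-1.5-1)\le-g$.

The switch therefore passes irreversibly from each site to the next within time $C\epsilon/g$. It covers the ring within $CN\epsilon/g\ll\mu$. The final state lies in the next box, because $\kappa^2=o(\sigma^{5/4})$ and $\sigma=o(\sigma^{9/10})$. This proves (G).

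The first volley starts from rest, where $w=a$ and $v=Q(a)=O(\sigma^2)$. W.h.p. $D\|W\|\le2\sigma^{3/2}$ on $[0,\sigma]$, and $DW_i(\sigma)\le-\sigma^{3/2}$ for some $i$. Put $\zeta=2\sigma^{3/4}$. While $\|v^\epsilon\|\le3\sigma^{3/2}$, comparison gives $w\le1+\zeta$, and any $w_j\in[\frac12,1-\zeta]$ satisfies $\epsilon\dot w_j\le-c\sigma^{3/2}$.

Until some site reaches $1-\zeta$, the slow drift is at most $2\zeta$, so $v^\epsilon=DW+O(\sigma^{7/4})$. If this lasts until time $\sigma$, then $\epsilon\dot w_i\le v_i^\epsilon+4g\zeta\le-c\sigma^{3/2}$, and site $i$ reaches $1-\zeta$ within a further time $C_\sigma\epsilon$. The switch spreads as before and leaves the ring in the active box.

We can now complete the proof of the theorem. Apply (G) at the start of each stage, using the strong Markov property. For small $\gamma$, its conclusions hold w.h.p. in all of the first $2n$ stages. Each neuron then fires once at the end of each quiescent stage, and $|\phi_i-\phi_{i+1}|\le C\epsilon/g$. This is statement (1).

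Let $I_k$ be the total duration of the $k$th active and quiescent stages. The $k$th interval of every neuron equals $I_k+O(N\epsilon/g)$. Equations (11) and (13) give statement (2).

For statement (3), stop the ring at the first stage that lasts longer than 3 or does not end in an admissible state. Give that stage and all later ones weight zero in the expectations below. All remaining differences are bounded, so events of probability $N^{-c_\sigma}$ contribute negligibly.

Let $v^{(j)}$ be the initial state of stage $j$. By (18), (19), (24) and (G), the duration of this stage is $\Psi_0(v^{(j)})$ up to a root mean square error $C_\sigma/L$, where $\Psi_0$ has class $(C,N^{-\gamma_0})$. Apply (F) to $\Psi_0(\frac43-\cdot)$ and the preceding stage, and repeat. This replaces $\Psi_0(v^{(j)})$ successively by $\Psi_l(v^{(j-l)})$.

Two stages multiply the first Lipschitz constant by $C\kappa<\frac14$. So $\Psi_l$ has class $(C2^{-l},CN^{-\gamma_0})$. By (18), (25) and (G), the $l$th replacement has root mean square error at most $C_\sigma2^{-l}/L+N^{-c_\sigma}$. After $J=\lceil\log_2L\rceil$ steps, $\Psi_J$ varies by at most $C/L$ on its box. The functions $\Psi_l$ depend on the type of stage $j$, but not otherwise on $j$. Hence there is one constant $T^*$ such that, for $k>J+1$,

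$$\mathbb E\big[(I_k-T^*)^2\,\big|\,\text{history through cycle }k-J-1\big]\le C_\sigma/L^2.$$

Apply Azuma's inequality within each residue class of $k$ modulo $J+1$. Since $n\ge L^6$, we obtain $n^{-1}\sum_k(I_k-T^*)^2\le C_\sigma/L^2$, except with probability $CJe^{-cL^2/J}$. The first $J+1$ cycles add only $CJ/n$. Thus $R\ge c_\sigma L$.

Conversely, condition on the history up to the start of the $k$th quiescent stage. By (20) and (G), $|I_k-I_{k-1}|\ge1/(3L)$ has conditional probability at least $c_\sigma$. By Azuma's inequality, this occurs w.h.p. for at least $c_\sigma n$ values of $k$. Since

$$\sum_k(I_k-I_{k-1})^2\le4\sum_k(I_k-\langle I\rangle)^2,$$

we get $R\le C_\sigma L$. Decreasing $\gamma$ if necessary completes the proof. ∎

The theorem bears directly on the saturation suggested in Ref. [5]. The range of the $a_i$ and the coupling in (4) do not depend on $N$, so the gain does not come from tuning the neurons toward threshold. For a given small $\epsilon$, the choice $N=\lfloor\epsilon^{-1/2}\rfloor$ yields

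$$R\ge c_\sigma\ln(1/\epsilon).$$

If the optimal coherence of such rings levels off in $N$ at fixed $\epsilon$, its highest value must therefore diverge as $\epsilon\to0$. The optimum of a single neuron stays finite in the same limit [4].

The result is asymptotic. We have not computed how small $\sigma$ must be, and we make no claim for the particular values $\epsilon=0.01$ and $a_i\in(1,1.1)$ simulated in Ref. [5]. The coherence is measured over at most $N^\gamma$ cycles, not over infinite time. The upper bound in statement (3) applies to the regime (4), and does not exclude higher coherence at other parameters.

The mechanism has forerunners. Muratov, Vanden-Eijnden and E [15] argued from asymptotics and simulations that noise-driven nucleation can make an excitable medium fire regularly. Sarfati *et al.* [16] explained periodic flashing in fireflies by a model in which the first of $N$ independent individuals resets all the others. Logarithmic sharpening of the fastest of $N$ independent diffusive passage times is also known [17]. Here neither independence nor resetting is assumed, and the global switch, the loss of memory and the size of the jitter are derived from Eqs. (1) and (2). The theorem of Ref. [8] concerns a different mechanism, a stable cycle of an infinite mean-field population, and gives no law for finite arrays.

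In summary, a locally coupled ring of nonidentical excitable FHN neurons, driven only by independent noise, fires in phase with a coherence of exact order $\ln N$ throughout the regime (4). The timing of each volley is set by the earliest neuron, which is why the precision grows logarithmically with the size of the array.

---

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] H. Kori, Y. Kawamura, and N. Masuda, J. Theor. Biol. **297**, 61 (2012).

[3] A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **78**, 775 (1997).

[4] B. Lindner and L. Schimansky-Geier, Phys. Rev. E **60**, 7270 (1999).

[5] B. Hu and C. Zhou, Phys. Rev. E **61**, R1001 (2000); arXiv:nlin/0002019.

[6] A. Neiman, L. Schimansky-Geier, A. Cornell-Bell, and F. Moss, Phys. Rev. Lett. **83**, 4896 (1999); C. Zhou, J. Kurths, and B. Hu, Phys. Rev. Lett. **87**, 098101 (2001); M. Masoliver *et al.*, arXiv:1709.03336.

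[7] R. Toral, C. R. Mirasso, and J. D. Gunton, Europhys. Lett. **61**, 162 (2003); M. A. Zaks *et al.*, arXiv:cond-mat/0501144; E. Baspinar, L. Schülen, S. Olmi, and A. Zakharova, Phys. Rev. E **103**, 032308 (2021).

[8] E. Luçon and C. Poquet, arXiv:1802.06410 and arXiv:1811.00305.

[9] M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **58**, 207 (1975).

[10] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 5.2.

[11] M. Talagrand, Ann. Probab. **22**, 1576 (1994); S. Chatterjee, arXiv:0810.4221; K. Tanguy, arXiv:1503.06563.

[12] V. I. Bogachev, *Gaussian Measures* (AMS, 1998).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001), Sec. 3.1.

[15] C. B. Muratov, E. Vanden-Eijnden, and W. E, Proc. Natl. Acad. Sci. USA **104**, 702 (2007).

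[16] R. Sarfati, K. Joshi, O. Martin, J. C. Hayes, S. Iyer-Biswas, and O. Peleg, eLife **12**, e78908 (2023).

[17] S. D. Lawley, J. Math. Biol. **80**, 2301 (2020).
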